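\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\based}{\mathscr{T}op_*}
\newcommand{\spectra}{{\mathscr{S}p}}
\newcommand{\der}{\partial}
\newcommand{\FC}{\cat{F}_{\cat{C}}}
\newcommand{\FD}{\cat{F}_{\cat{D}}}
\newcommand{\ML}{\mathsf{P}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
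\DeclareMathOperator{\creff}{cr}

\begin{document}

\title[Day convolution and the homology suspension]{Day convolution and the homology suspension in Goodwillie calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems by which Ching identifies the Goodwillie derivatives of the identity, on a pointed compactly-generated $\infty$-category, with a coendomorphism operad. His first theorem expresses higher derivatives as Day convolutions of first derivatives. We obtain it by multilinearizing the Yoneda Lemma. His second recovers the derivatives of an arbitrary functor as spectra of natural transformations. We deduce it from an elementary property of the counit $\Sigma\Omega \to I$, related to the vanishing of the homology suspension on products. The argument needs no chain rule for higher derivatives, no cosimplicial resolution and no induction on the Taylor tower.
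\end{abstract}

\maketitle

Goodwillie calculus describes the layers of the Taylor tower of a functor $F: \cat{C} \to \cat{D}$ by its derivatives. When $\cat{C}$ and $\cat{D}$ are pointed compactly-generated $\infty$-categories, the $n$th derivative is a family of spectra
\[ \der_nF(X_1,\dots,X_n;Y), \]
indexed by objects $X_i \in \spectra(\cat{C})$ and $Y \in \spectra(\cat{D})$ of the stabilizations. For spectrum-valued $F$ one takes $Y$ to be the sphere and drops it from the notation.

In \cite{ching:2021}, Ching showed that all these spectra can be built from the first derivatives of spectrum-valued functors. Write $\FC$ for the $\infty$-category of functors $\cat{C} \to \spectra$ that are reduced and finitary, that is, preserve the null object and filtered colimits. The objectwise smash product on $\FC$ gives rise to a Day convolution $\otimes$ for functors $\FC \to \spectra$. Here are the two main theorems of that paper \cite[0.1, 0.2]{ching:2021}, in the detailed form of \cite[2.4, 3.1]{ching:2021}.

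\begin{theorem}[Ching] \label{thm:A}
For $X_1,\dots,X_n \in \spectra(\cat{C})$, there is a natural and $\Sigma_n$-equivariant equivalence of functors $\FC \to \spectra$
\[ \der_1(-)(X_1) \otimes \dots \otimes \der_1(-)(X_n) \simeq \der_n(-)(X_1,\dots,X_n). \]
\end{theorem}

\begin{theorem}[Ching] \label{thm:B}
For $F: \cat{C} \to \cat{D}$ reduced and finitary, there is a natural and $\Sigma_n$-equivariant equivalence
\[ \der_nF(X_1,\dots,X_n;Y) \simeq \Nat\bigl(\der_1(-)(Y),\ \der_n(- \circ F)(X_1,\dots,X_n)\bigr), \]
where the natural transformations are between functors $\FD \to \spectra$.
\end{theorem}

For the identity functor, the two statements combine to give $\der_nI_{\cat{C}} \simeq \Nat(\der_1,\der_1^{\otimes n})$, and hence an operad structure on $\der_*I_{\cat{C}}$. Our purpose is to give simpler proofs of both theorems in this generality.

Theorem~\ref{thm:B} is the harder of the two. Ching reduces it to the formula
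\begin{equation} \label{eq:tower} \der_nH \simeq \lim_{L} \der_n(\Sigma^\infty\Sigma^L\Omega^L H) \end{equation}
for space-valued $H$. When $H$ is $\Omega^\infty$ of a spectrum-valued functor, he proves this formula from the chain rule for higher derivatives of \cite{ching:2010}, generalized in an appendix, and a calculation of the derivatives of $\Sigma^\infty\Sigma^L\Omega^L\Omega^\infty$. He passes to general $H$ through the cosimplicial resolution by powers of $\Omega^\infty\Sigma^\infty$, whose convergence on derivatives is shown by an induction on the Taylor tower taken from \cite{arone/ching:2011}.

We replace all of those steps by one observation about cross-effects, made before any derivative is taken. For $G \in \FD$ there is a comparison map
\[ G \circ \creff_nF \to \creff_n(G \circ F). \]
We show in Proposition~\ref{prop:key} that its cofibre, as a functor of $G$, sends the counit
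\[ \Sigma^\infty\Sigma\Omega\Hom_{\cat{D}}(y,-) \to \Sigma^\infty\Hom_{\cat{D}}(y,-) \]
to a map that vanishes on homotopy groups. The proof is a calculation with $n$ commuting idempotent endomorphisms of a group. Vanishing on homotopy groups is preserved by filtered colimits, so it survives multilinearization, and Theorem~\ref{thm:B} then follows from the Yoneda Lemma. We also learn something more about (\ref{eq:tower}): the homotopy groups of $\der_nH$ are the image of a single map in the tower (Corollary~\ref{cor:image}).

Our proof of Theorem~\ref{thm:A} starts, as Ching's does, from the corepresentability of cross-effects. He then calculates the convolution of spectrally corepresented functors, and checks that the corepresenting objects are compatible with the stabilization maps in $n$ variables. We avoid both steps. The convolution of functors corepresented at the level of spaces is given by the ordinary Yoneda Lemma, and one multilinearization turns that identity into the theorem.

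Blans and Blom have since constructed an operad structure on $\der_*I_{\cat{C}}$ by $(\infty,2)$-categorical methods, and proved the general chain rule \cite{blans/blom:2024}. Their proof of the chain rule also passes through the stable chain rule and the cosimplicial resolution. The Day convolution in their product rule \cite{blans/blom:2026} is a different one, that of symmetric sequences. We know of no earlier proof of Theorems~\ref{thm:A} and~\ref{thm:B} other than the original.

Section~\ref{sec:lin} sets up derivatives and proves the one lemma on linearization that we need. The two theorems are proved in Sections~\ref{sec:conv} and~\ref{sec:nat}, which are independent except for Lemma~\ref{lem:creff}. Section~\ref{sec:operad} recalls how they yield the $\infty$-operad. We do not revisit the applications to operadic algebras and bimodules in \cite[Secs.~5--6]{ching:2021}.

\subsection*{Technical background}

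The results on calculus that we assume are foundational ones from \cite{goodwillie:2003,lurie:2017}, and are listed at the start of Section~\ref{sec:lin}. We assume no result of \cite{ching:2021}, but several ingredients come from there or from earlier work.

The map realizing Theorem~\ref{thm:B} is Ching's, as is the use of the tower of counits in Lemma~\ref{lem:orth}. Lemma~\ref{lem:creff} is \cite[2.11]{ching:2021}, extending \cite[3.13]{arone/ching:2016}. Lemma~\ref{lem:first} and its corollary are forms of the chain rule for \emph{first} derivatives of Klein and Rognes \cite{klein/rognes:2002}; see also \cite[6.2.1.22]{lurie:2017}. We include proofs of all of these.

Proposition~\ref{prop:key} combines three classical ideas: cross-effects are cut out by idempotents (\cite{eilenberg/maclane:1954}, and \cite{abhs:2024} in the stable setting); a fibration with a section splits after looping; and the homology suspension annihilates products \cite{whitehead:1955}. What we believe to be new is that these ideas suffice for Theorem~\ref{thm:B}.

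\subsection*{Notation}

Throughout, $\cat{C}$, $\cat{D}$ and $\cat{E}$ are pointed compactly-generated $\infty$-categories, $\cat{C}^\omega \subseteq \cat{C}$ consists of the compact objects, and $n \geq 1$. Limits and colimits are meant in the $\infty$-categorical sense. We write $\Hom$ for mapping spaces, $\Map$ for mapping spectra, and $\Nat$ for mapping spectra between spectrum-valued functors, formed in a larger universe if the source is large. We abbreviate tuples as $x = (x_1,\dots,x_n)$ and $X = (X_1,\dots,X_n)$, and apply $\Sigma$ and $\Sigma^\infty$ to them entrywise.

The Yoneda Lemma is used in two forms. For a functor $A: \cat{B} \to \spectra$ and $b \in \cat{B}$, evaluation at the identity of $b$ is an equivalence
\[ \Nat(\Sigma^\infty_+\Hom(b,-),A) \simeq A(b). \]
If $\cat{B}$ is stable and $A$ is exact, it is also an equivalence $\Nat(\Map(b,-),A) \simeq A(b)$. This stable form follows from the ordinary one because $\Omega^\infty$ identifies exact functors to spectra with left exact functors to spaces \cite[1.4.2.23]{lurie:2017}.

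\section{Linearization and derivatives} \label{sec:lin}

A functor is \emph{linear} if it is reduced and takes pushout squares to pullback squares. It is \emph{multi-reduced} or \emph{multilinear} if it has the relevant property in each variable. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The universal linear functor under a reduced functor $G$ is $P_1G = \colim_k \Omega^kG\Sigma^k$. The maps in the colimit come from the map $t: G(x) \to \Omega G(\Sigma x)$ given by applying $G$ to the pushout square that defines $\Sigma x$. The construction $P_1$ preserves finite limits. Linearizing a multi-reduced $M: \cat{C}^n \to \cat{D}$ in each variable, in any order, gives the universal multilinear functor under $M$,
\[ \ML M(x) \simeq \colim_k \Omega^{nk}M(\Sigma^k x). \]
See \cite[6.1.1, 6.1.3]{lurie:2017}.

\item[(F2)] In the adjunction $\Sigma^\infty: \cat{C} \rightleftarrows \spectra(\cat{C}) : \Omega^\infty$, the right adjoint is finitary, and the unit $I \to \Omega^\infty\Sigma^\infty$ and counit $\Sigma^\infty\Omega^\infty \to I$ are linearizations. In particular, $Y \simeq \colim_k \Omega^k\Sigma^\infty\Omega^\infty\Sigma^kY$ for each $Y \in \spectra(\cat{C})$. So the compact objects $\Sigma^\infty y$, for $y \in \cat{C}^\omega$, generate $\spectra(\cat{C})$ under filtered colimits and desuspensions. See \cite[1.4.3, 6.2.1]{lurie:2017}.

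\item[(F3)] Composition with $\Omega^\infty$ identifies multilinear functors $\cat{C}^n \to \spectra(\cat{D})$ with multilinear functors $\cat{C}^n \to \cat{D}$. Restriction along $\Sigma^\infty$ identifies the functors $\spectra(\cat{C})^n \to \spectra(\cat{D})$ that preserve colimits in each variable with the finitary multilinear functors on $\cat{C}^n$, and hence with the multilinear functors on $(\cat{C}^\omega)^n$. See \cite[1.4.2.22, 1.4.4.5]{lurie:2017} and \cite[5.3.5.10]{lurie:2009}.

\item[(F4)] The cross-effect $\creff_nF(x)$ is the total fibre of the cube $S \mapsto F(\bigvee_{i \in S}x_i)$, for $S \subseteq \{1,\dots,n\}$, whose maps collapse summands. It is the universal multi-reduced functor mapping to $F(x_1 \vee \dots \vee x_n)$. The symmetric multilinear functor that classifies the $n$th layer of the Taylor tower of $F$ is $\ML\creff_nF$. See \cite[6.1]{goodwillie:2003} and \cite[6.1.3, 6.1.4]{lurie:2017}.
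\end{enumerate}

\begin{definition}
For $F: \cat{C} \to \cat{D}$ reduced and finitary, let $\Delta_nF: \spectra(\cat{C})^n \to \spectra(\cat{D})$ be the symmetric functor, preserving colimits in each variable, that is determined through (F3) by
\begin{equation} \label{eq:Delta} \Omega^\infty\Delta_nF(\Sigma^\infty x) \simeq \ML\creff_nF(x). \end{equation}
Following \cite[1.1]{ching:2021}, we set $\der_nF(X;Y) := \Map(Y,\Delta_nF(X))$. When $\cat{D} = \spectra$, we set $\der_nF(X) := \Delta_nF(X)$.
\end{definition}

\begin{remark} \label{rem:nonfinitary}
The statement of \cite[3.1]{ching:2021} does not repeat the hypothesis that $F$ is finitary. Without that hypothesis, the Taylor tower specifies only the values $\Delta_nF(\Sigma^\infty x)$, as a functor of $x \in \cat{C}^n$, by (\ref{eq:Delta}). We will prove Theorem~\ref{thm:B} for those values for every reduced $F$.
\end{remark}

\begin{lemma} \label{lem:first}
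Let $M: \cat{C}^n \to \cat{D}$ be multi-reduced, and let $G \to G'$ be a map of reduced functors $\cat{D} \to \cat{E}$ that induces an equivalence $P_1G \simeq P_1G'$. Then $\ML(GM) \to \ML(G'M)$ is an equivalence.
\end{lemma}
\begin{proof}
It is enough to get an equivalence after linearizing the first variable, so we may assume $n = 1$. A map of linear functors $L \to L'$ with null fibre is an equivalence after looping, and hence is an equivalence since $L \simeq \Omega L\Sigma$ naturally. So, writing $N$ for the fibre of $G \to G'$, we have $P_1N \simeq *$ and must show that $P_1(NM) \simeq *$.

Applying $M$ to the square that defines $\Sigma x$ gives a map $\Sigma M(x) \to M(\Sigma x)$. By iterating this map, and by naturality of $t$ for $N$, the $k$-fold stabilization map of $NM$ factors as
\[ N(Mx) \to \Omega^kN(\Sigma^kMx) \to \Omega^kNM(\Sigma^kx), \]
where the first arrow is the $k$-fold stabilization map of $N$. Since $P_1N(Mx) \simeq *$, a map from a compact object $e$ to $NM(x)$ therefore becomes null for some $k$. Replacing $e$ and $x$ by $\Sigma^je$ and $\Sigma^jx$, we see that every map $e \to \Omega^jNM(\Sigma^jx)$ becomes null in $P_1(NM)(x)$. Thus all maps from compact objects to $P_1(NM)(x)$ are null, and this object is null.
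\end{proof}

\begin{corollary} \label{cor:first}
For reduced $F: \cat{C} \to \cat{D}$ and $G \in \FD$, there is a natural symmetric equivalence
\[ \ML(G \circ \creff_nF)(x) \simeq \Delta_1G(\Delta_nF(\Sigma^\infty x)). \]
\end{corollary}
\begin{proof}
Put $M = \creff_nF$. Lemma~\ref{lem:first} for the unit $I \to \Omega^\infty\Sigma^\infty$ gives $\ML M \simeq \Omega^\infty\ML(\Sigma^\infty M)$, so that $\Delta_nF(\Sigma^\infty x) \simeq \ML(\Sigma^\infty M)(x)$. The same lemma for $G \to P_1G \simeq \Delta_1G \circ \Sigma^\infty$ gives $\ML(GM) \simeq \Delta_1G \circ \ML(\Sigma^\infty M)$. In each case we have used that the outer functor, $\Omega^\infty$ or $\Delta_1G$, commutes with loops and filtered colimits.
\end{proof}

\section{Convolution of first derivatives} \label{sec:conv}

Let $\mu: \FC^n \to \FC$ be the objectwise smash product.

\begin{definition}
Given $B: \FC^n \to \spectra$ and $A: \FC \to \spectra$, we call a map $B \to A\mu$ \emph{universal} if it induces an equivalence
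\[ \Nat(A,T) \to \Nat(B,T\mu) \]
for every functor $T: \FC \to \spectra$. A universal map with $B(G_1,\dots,G_n) = \bigwedge_i A_i(G_i)$ exhibits $A$ as the \emph{Day convolution} $A_1 \otimes \dots \otimes A_n$.
\end{definition}

Colimits and desuspensions of universal maps are universal, because $\Nat$ takes them to limits and suspensions. The precise form of Theorem~\ref{thm:A} is the following.

\begin{theorem} \label{thm:conv}
There is a universal map
\[ \der_1G_1(X_1) \wedge \dots \wedge \der_1G_n(X_n) \to \der_n(G_1 \wedge \dots \wedge G_n)(X), \]
natural and symmetric in $X \in \spectra(\cat{C})^n$.
\end{theorem}

For $y \in \cat{C}$, put $R_y := \Sigma^\infty\Hom_{\cat{C}}(y,-)$. This functor lies in $\FC$ when $y$ is compact.

\begin{lemma} \label{lem:creff}
For $G: \cat{C} \to \spectra$, there is a natural symmetric equivalence
\[ \Nat(R_{x_1} \wedge \dots \wedge R_{x_n},G) \simeq \creff_nG(x). \]
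In particular, $\Nat(R_y,G) \simeq G(y)$ if $G$ is reduced.
\end{lemma}
\begin{proof}
The functor $R_{x_i}$ is the cofibre of the map $\Sigma^\infty_+\Hom(*,-) \to \Sigma^\infty_+\Hom(x_i,-)$. So $\bigwedge_i R_{x_i}$ is the total cofibre of the cube
\[ S \mapsto \bigwedge_{i \in S}\Sigma^\infty_+\Hom(x_i,-) \simeq \Sigma^\infty_+\Hom\Bigl(\bigvee_{i \in S}x_i,-\Bigr). \]
By the Yoneda Lemma, $\Nat(-,G)$ takes this cube to the one that defines $\creff_nG(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
For $x \in (\cat{C}^\omega)^n$, the functor $\mu$ induces a map
\[ \bigwedge_i \Sigma^\infty_+\Hom_{\FC}(R_{x_i},G_i) \to \Sigma^\infty_+\Hom_{\FC}\Bigl(\bigwedge_i R_{x_i},\bigwedge_i G_i\Bigr), \]
natural and symmetric in $x$. It is universal: the Yoneda Lemma, on $\FC$ and on $\FC^n$, identifies the map to be tested with the identity of $T(\bigwedge_i R_{x_i})$. By Lemma~\ref{lem:creff}, we can write this universal map as
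\[ \bigwedge_i \Sigma^\infty_+\Omega^\infty G_i(x_i) \to \Sigma^\infty_+\Omega^\infty\creff_n(G_1 \wedge \dots \wedge G_n)(x). \]

We now apply two operations in the variables $x_i$. Both are symmetric, and both are built from colimits and desuspensions, so they preserve universality. First take the total cofibre over the cube formed by the maps $* \to x_i$. Since each $G_i$ is reduced and the cross-effect is multi-reduced, this replaces each $\Sigma^\infty_+$ by $\Sigma^\infty$. Then multilinearize. By Lemma~\ref{lem:first} for the counit $\Sigma^\infty\Omega^\infty \to I$, each $\Sigma^\infty\Omega^\infty$ can now be deleted, leaving a universal map
\[ \bigwedge_i P_1G_i(x_i) \to \ML\creff_n(G_1 \wedge \dots \wedge G_n)(x). \]

This is the required map for $X = \Sigma^\infty x$. By (F3), it extends uniquely to a natural symmetric map for all $X$, whose source and target preserve colimits in each $X_i$. The extension is universal by (F2), applied one variable at a time.
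\end{proof}

\section{Derivatives as natural transformations} \label{sec:nat}

Consider the colimit-preserving functor
\[ \iota: \spectra(\cat{D}) \to \Fun(\FD,\spectra); \quad Y \mapsto \der_1(-)(Y), \]
and fix a reduced functor $F: \cat{C} \to \cat{D}$. For $G \in \FD$, the composite $G \circ \creff_nF$ is multi-reduced. By (F4), its map to $GF(x_1 \vee \dots \vee x_n)$ therefore lifts canonically to a map
\begin{equation} \label{eq:compare} G(\creff_nF(x)) \to \creff_n(GF)(x). \end{equation}
By Corollary~\ref{cor:first}, the multilinearization of (\ref{eq:compare}), viewed as a map of functors of $G$, takes the form
\[ c: \iota(\Delta_nF(X)) \to \der_n(- \circ F)(X) \]
with $X = \Sigma^\infty x$. If $F$ is finitary, then $c$ extends uniquely to all $X \in \spectra(\cat{C})^n$ by (F3). The map $c$ is natural in $F$, and natural and symmetric in $X$. So the next result includes Theorem~\ref{thm:B}, as well as the case described in Remark~\ref{rem:nonfinitary}.

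\begin{theorem} \label{thm:nat}
Let $F: \cat{C} \to \cat{D}$ be reduced, and suppose either that $F$ is finitary or that $X = \Sigma^\infty x$ with $x \in \cat{C}^n$. Then, for every $Y \in \spectra(\cat{D})$, both maps
\[ \Map(Y,\Delta_nF(X)) \xrightarrow{\ \iota\ } \Nat(\iota Y,\iota\Delta_nF(X)) \xrightarrow{\ c\ } \Nat(\iota Y,\der_n(- \circ F)(X)) \]
are equivalences.
\end{theorem}

The claim about the first map is formal.

\begin{lemma} \label{lem:ff}
The functor $\iota$ is fully faithful.
\end{lemma}
\begin{proof}
Let $\cat{L}$ be the $\infty$-category of colimit-preserving functors $\spectra(\cat{D}) \to \spectra$. By (F1) and (F3), the functor $\Delta_1: \FD \to \cat{L}$ has a fully faithful right adjoint, namely restriction along $\Sigma^\infty$. It is thus a localization, and precomposition with it is fully faithful \cite[5.2.7.12]{lurie:2009}. We have $\iota Y = \ev_Y \circ \Delta_1$, where $\ev_Y: \cat{L} \to \spectra$ is evaluation at $Y$. So we must show that
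\[ \Map(Y,Y') \to \Nat(\ev_Y,\ev_{Y'}) \]
is an equivalence. Both sides take colimits in $Y$ to limits, so we may assume that $Y$ is compact. Then $\Map(Y,-)$ lies in $\cat{L}$, and corepresents $\ev_Y$ by the stable Yoneda Lemma. A second use of that lemma identifies the target with $\ev_{Y'}(\Map(Y,-)) = \Map(Y,Y')$, and the map with the identity.
\end{proof}

For the second map, we need a criterion for a functor to receive no maps from $\iota Y$. For $y \in \cat{D}^\omega$ we have $R_{\Sigma y} \simeq \Sigma^\infty\Omega\Hom(y,-)$. The counit $\epsilon: \Sigma\Omega \to I$ for pointed spaces therefore gives a map in $\FD$
\[ \epsilon_y: \Sigma R_{\Sigma y} \to R_y. \]

\begin{definition}
A functor $A: \FD \to \spectra$ is \emph{negligible} if it is exact and $A(\epsilon_y)$ is zero on homotopy groups for every $y \in \cat{D}^\omega$.
\end{definition}

Negligible functors are closed under desuspensions. They are also closed under filtered colimits, since homotopy groups commute with those colimits.

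\begin{lemma} \label{lem:orth}
If $A$ is negligible, then $\Nat(\iota Y,A) \simeq *$ for all $Y \in \spectra(\cat{D})$.
\end{lemma}
\begin{proof}
By (F2), we may assume that $Y = \Sigma^\infty y$ with $y$ compact. The functor $\Hom(-,d)$ takes the square that defines $\Sigma y$ to the square that defines $\Omega\Hom(y,d)$, and the counit is the map from the pushout that the latter square induces. Hence $\epsilon_y$ corepresents $t: G(y) \to \Omega G(\Sigma y)$, and (F1) gives
\[ \iota Y \simeq \colim_k \Nat(\Sigma^kR_{\Sigma^ky},-). \]
By the stable Yoneda Lemma, $\Nat(\iota Y,A)$ is the limit of the spectra $\Sigma^kA(R_{\Sigma^ky})$ along the maps $\Sigma^kA(\epsilon_{\Sigma^ky})$. These maps are zero on homotopy groups, so both $\lim$ and $\lim^1$ vanish in the Milnor sequence.
\end{proof}

We come to the main step, in which no calculus is used.

\begin{proposition} \label{prop:key}
For $x \in \cat{C}^n$, let $W_x(G)$ be the cofibre of the map (\ref{eq:compare}). Then the functor $W_x: \FD \to \spectra$ is negligible.
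\end{proposition}
\begin{proof}
Both sides of (\ref{eq:compare}) are exact in $G$, so $W_x$ is exact. Fix $y \in \cat{D}^\omega$, and consider the canonical map of pointed spaces
\[ j: Z := \Hom(y,\creff_nF(x)) \to T := \Hom(y,F(x_1 \vee \dots \vee x_n)). \]
Note that $Z$ is the cross-effect of $\Hom(y,F(-))$ at $x$.

Let $e_i$ denote the self-map of $x_1 \vee \dots \vee x_n$ that collapses $x_i$ and fixes the other summands, and also any map that it induces. Up to homotopy, the $e_i$ are commuting idempotents. For a group $\Gamma$ on which they act by endomorphisms, put
\[ \Gamma^{\mathrm{cr}} := \bigcap_{i} \ker(e_i). \]
A cross-effect is formed by taking, for $i = 1,\dots,n$ in turn, the fibre of the map induced by $x_i \to *$. Each of these maps has a section, induced by $* \to x_i$. The long exact sequences therefore break up, and the $i$th step replaces a group of homotopy classes by the kernel of $e_i$. So, for each pointed space $K$ and each $G \in \FD$, we have isomorphisms
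\begin{equation} \label{eq:kernels}
\begin{split}
j_*: [\Sigma K,Z] &\cong [\Sigma K,T]^{\mathrm{cr}}, \\
\pi_*\creff_n(GF)(x) &\cong \bigl(\pi_*GF(x_1 \vee \dots \vee x_n)\bigr)^{\mathrm{cr}}.
\end{split}
\end{equation}
By the second of these, evaluating (\ref{eq:compare}) on $\epsilon_y$ gives the following square of stable homotopy groups:
\begin{equation} \label{eq:square}
\begin{tikzcd}[column sep=large]
\pi^s_*(\Sigma\Omega Z) \arrow[r,"(\Sigma\Omega j)_*"] \arrow[d,"(\epsilon_Z)_*"'] & \pi^s_*(\Sigma\Omega T)^{\mathrm{cr}} \arrow[d,"(\epsilon_T)_*"] \\
\pi^s_*(Z) \arrow[r,"j_*"] & \pi^s_*(T)^{\mathrm{cr}}.
\end{tikzcd}
\end{equation}
We claim that, in all degrees:
\begin{enumerate}
\item[(a)] the top map is injective;
\item[(b)] the image of the right-hand map lies in the image of the bottom map.
\end{enumerate}
These claims prove the proposition. Indeed, by (a) each element of $\pi_*W_x(\Sigma R_{\Sigma y})$ comes from the top-right group, and by (b) it then maps to zero in $\pi_*W_x(R_y)$.

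To prove them, define self-maps of the underlying set of the group $\Gamma = [\Sigma K,T]$ by
\[ p_i(g) := g \cdot e_i(g)^{-1}, \qquad p := p_1 \circ \dots \circ p_n. \]
They are natural in $K$. Each $p_i$ commutes with every $e_l$, fixes $\ker(e_i)$ pointwise, and satisfies $e_ip_i(g) = 1$. Thus $p$ takes values in $\Gamma^{\mathrm{cr}}$ and is the identity on $\Gamma^{\mathrm{cr}}$. Take $K = \Omega T$. By (\ref{eq:kernels}), there is a map $\phi: \Sigma\Omega T \to Z$ with
\[ j \circ \phi = p(\epsilon_T). \]

For (a), naturality of $p$ along $\Omega j$ gives
\[ j \circ \phi \circ \Sigma\Omega j = p(\epsilon_T \circ \Sigma\Omega j) = p(j \circ \epsilon_Z) = j \circ \epsilon_Z. \]
So $\phi \circ \Sigma\Omega j = \epsilon_Z$, by (\ref{eq:kernels}) again. This says that the adjoint $\Omega T \to \Omega Z$ of $\phi$ is a left homotopy inverse to $\Omega j$, and (a) follows.

For (b), recall that the product in $[\Sigma K,T]$ induces the sum of homomorphisms on stable homotopy groups. Hence
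\[ j_*\phi_* = (1-e_1)\cdots(1-e_n)(\epsilon_T)_* \ : \ \pi^s_*(\Sigma\Omega T) \to \pi^s_*(T). \]
If $a \in \pi^s_*(\Sigma\Omega T)^{\mathrm{cr}}$, then every $e_i$ kills $(\epsilon_T)_*a$, and so $(\epsilon_T)_*a = j_*(\phi_*a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nat}]
The first map is an equivalence by Lemma~\ref{lem:ff}. For the second, it is enough by Lemma~\ref{lem:orth} to show that the cofibre of $c$ is negligible. When $X = \Sigma^\infty x$, that cofibre is
\[ \colim_k \Omega^{nk}W_{\Sigma^kx}, \]
which is negligible by Proposition~\ref{prop:key}. When $F$ is finitary, the cofibre commutes with filtered colimits and desuspensions in each $X_i$, so it is negligible for all $X$ by (F2).
\end{proof}

The same argument gives the following refinement of (\ref{eq:tower}). We omit the variables $X$ from the notation.

\begin{corollary} \label{cor:image}
Let $H: \cat{C} \to \based$ be reduced and finitary. For each $L \geq 1$, the map $c$ identifies $\pi_*\der_nH$ with the image of the homomorphism
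\[ \pi_*\der_n(\Sigma^\infty\Sigma^{L+1}\Omega^{L+1}H) \to \pi_*\der_n(\Sigma^\infty\Sigma^L\Omega^LH) \]
induced by the counit.
\end{corollary}
\begin{proof}
Evaluate $c$ on the tower of functors $\Sigma^LR_{S^L} = \Sigma^\infty\Sigma^L\Omega^L$. The maps $\epsilon_y$ are $P_1$-equivalences, because $t$ is an equivalence for linear functors. So the source of $c$ gives the constant tower on $\der_nH$. For $L \geq 1$, the map $c$ is injective on homotopy groups, by claim (a) and exactness of filtered colimits. Its image lies in the stated image because the source tower is constant, and contains that image because the cofibre of $c$ is negligible.
\end{proof}

\section{The operad of derivatives of the identity} \label{sec:operad}

We finish by recalling how the two theorems produce an $\infty$-operad. The deduction is that of \cite[Sec.~4]{ching:2021}, and it uses two general constructions. Spectrum-valued functors on a small non-unital symmetric monoidal $\infty$-category form a non-unital symmetric monoidal $\infty$-category under Day convolution \cite[2.2.6]{lurie:2017}. Such a structure also passes to the opposite $\infty$-category \cite{barwick/glasman/nardin:2018}.

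\begin{corollary}[Ching]
There is a non-unital $\infty$-operad with underlying $\infty$-category $\spectra(\cat{C})^{op}$ whose multi-morphism spaces are the infinite loop spaces of the spectra
\[ \Nat(\iota Y,\iota X_1 \otimes \dots \otimes \iota X_n) \simeq \der_nI_{\cat{C}}(X_1,\dots,X_n;Y). \]
It is stable, in the sense that these spectra are exact in each variable.
\end{corollary}
\begin{proof}
The displayed equivalence is Theorem~\ref{thm:conv} together with Theorem~\ref{thm:nat} for $F = I_{\cat{C}}$, and its right-hand side is exact in each variable.

By Lemma~\ref{lem:creff}, the shifts of the $R_y$, for $y \in \cat{C}^\omega$, are compact generators of $\FC$, and their smash products are compact. So $\FC^\omega$ is an essentially small non-unital symmetric monoidal $\infty$-category. Take the full suboperad of $\Fun(\FC^\omega,\spectra)^{op}$ on the restrictions of the functors $\iota Y$.

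Restriction to $\FC^\omega$ does not change the displayed spectra. Indeed, the proof of Theorem~\ref{thm:conv} applies word for word with $\FC^\omega$ in place of $\FC$, and $\iota Y$ is finitary, so is left Kan extended from $\FC^\omega$. Finally, Lemma~\ref{lem:ff} identifies the underlying $\infty$-category.
\end{proof}

\end{document}
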